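\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hp}{\widehat\pi}

\begin{document}

\title{Ornaments and Their Finite Order Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ornament is a collection of closed curves in the plane or the $2$-sphere, no three of which have a common point. Vassiliev developed a theory of finite order invariants for ornaments, and Merkov proved that the analogous invariants classify the more rigid doodles. In this paper we prove that finite order invariants, with values in $\Z/p$ for any given prime $p$, classify ornaments with any number of components. We also classify ornaments by their minimal diagrams and show that a minimal diagram can always be reached without increasing the number of crossings.
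\end{abstract}

{\bf keywords:} doodles, ornaments, minimal diagrams, Vassiliev invariants

\section{Introduction}

Fenn and Taylor, \cite{FT}, studied embedded circles in the $2$-sphere with no triple points and called them doodles. Once the circles may cross themselves, the definition can be read in two ways. Forbidding all triple points gives the doodles of Khovanov, \cite{MK}, which Bartholomew, Fenn, Kamada and Kamada, \cite{BFKK}, extended to closed oriented surfaces. Forbidding only the points common to three different components gives the ornaments of Vassiliev, \cite{V1}. The two theories are the planar analogues of link isotopy and link homotopy.

Doodles are well understood. Every doodle has a unique minimal diagram, \cite{MK, BFKK}, and Merkov, \cite{M2}, proved that finite order invariants classify planar doodles; see also \cite{V2, Mo}. These results depend on the absence of the third Reidemeister move. For ornaments this move is allowed unless three different components take part, and removing monogons and bigons no longer gives a normal form. In higher dimensions there are classification theorems for ornaments in terms of the $\mu$ invariant, \cite{AMSW}, but in the plane $\mu$ is only the first of infinitely many finite order invariants, \cite{V1, M1}. As far as we know, it has remained open whether these invariants are complete.

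In this paper we show that they are. For every prime $p$, any two inequivalent ornaments are distinguished by a finite order invariant with values in $\Z/p$ (Theorem~\ref{thm:main}). We do not settle whether integer valued invariants suffice.

After the definitions in Section~\ref{sect:defs}, we attach an integer charge to each region of a diagram. Charge is conserved by the allowed moves, and every forbidden triangle is charged. Puncturing the charged regions turns the theory of ornaments into the homotopy theory of curves on a punctured sphere. In Section~\ref{sect:unique} this gives the classification by minimal diagrams (Theorem~\ref{thm:minimal}), monotone simplification and an algorithm for equivalence (Corollary~\ref{cor:alg}). It also shows that doodles with embedded components which are equivalent as ornaments are equivalent as doodles (Corollary~\ref{cor:doodle}). Section~\ref{sect:examples} contains examples.

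Finite order invariants are recalled in Section~\ref{sect:finite}. In Section~\ref{sect:pgroups} we prove that the mapping class group orbit of any system of closed curves on a punctured sphere is determined by finite $p$-quotients of the fundamental group (Theorem~\ref{thm:orbit}). The two parts are combined in Section~\ref{sect:main}.

Sums over the regions of a plane curve were used by Viro, \cite{Vi}, for Arnold's invariants. Our normal position for curves is the classical one, see \cite{CL}. The idea that finite $p$-covers detect intersections of curves appears in work of Boggi and Zalesskii, \cite{BZ}; we use it through a form of Goldman's bracket, \cite{G}.

\section{Definitions}\label{sect:defs}

Let $\Sigma$ be the oriented plane or $2$-sphere. Fix $k$ oriented circles, and give the $i$th an integer $c(i)$, its {\bf colour}. A triple of components is {\bf rainbow} if their colours are all different. An {\bf ornament} is a map of the circles to $\Sigma$ in which no rainbow triple has a common point. Two ornaments are {\bf equivalent} if they are homotopic through ornaments. Vassiliev's ornaments are the case $c(i)=i$.

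A {\bf diagram} $D=D_1\cup\dots\cup D_k$ is a generic immersion of the circles, and its {\bf regions} are the components of $\Sigma\setminus D$. Equivalence of diagrams is generated by isotopy of $\Sigma$ and the following moves.
\begin{enumerate}
\item $H_1^{\pm}$, which creates or deletes a monogon.
\item $H_2^{\pm}$, which creates or deletes a bigon.
\item $H_3$, which passes a strand across a triangle, provided that it is {\bf allowed}, that is, the three sides do not have three different colours.
\end{enumerate}
A {\bf floating move} takes a component which bounds a disc disjoint from the rest of the diagram and carries it to another region. It is an equivalence. All diagrams without crossings are equivalent.

A {\bf marked diagram} $X$ is a diagram together with distinct points $z_1,\dots,z_n$ in its regions. We regard it as lying in the punctured sphere $P=\Sigma\setminus\{z_1,\dots,z_n\}$ and write $\pi=\pi_1(P)$. Homeomorphisms of $\Sigma$ and $P$ always preserve the orientation and the labels of the punctures. Two marked diagrams are {\bf equivalent} if, after a homeomorphism, they are homotopic through ornaments in $P$. They are {\bf similar} if, after a homeomorphism, corresponding components are homotopic in $P$. The equivalence class of $X$ depends only on which regions contain the marked points.

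A non-trivial element of the free group $\pi$ has an axis in the universal cover of $P$, with two ends on the circle at infinity. Two elements, or two lifts of essential curves, are {\bf linked} if their pairs of ends separate each other. Elements with a common end commute. An element is {\bf primitive} if it is non-trivial and not a proper power.

A marked diagram is {\bf taut} if no similar one has fewer crossings. We use three standard facts.
\begin{itemize}
\item[(T1)] A diagram in $P$ can be made taut by floating moves and moves $H_1^-$, $H_2^-$, $H_3$ in $P$, where $H_3$ is unrestricted, \cite{HS, GS}.
\item[(T2)] In a taut diagram the null-homotopic components have no crossings, and the lifts of the others are embedded lines. Two lifts of different components, or of one primitive component, cross once if they are linked and are disjoint otherwise, \cite{FHS, GS}.
\item[(T3)] Two generic systems of simple arcs in a disc with the same end points, in each of which any two arcs cross at most once, are related by isotopy and moves $H_3$, \cite{R, GS}.
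\end{itemize}

\section{Uniqueness of Minimal Ornament Diagrams}\label{sect:unique}

\subsection{Charge}

A crossing has four corners. Walk round the boundary of a region, keeping it on the left. If we arrive at a corner along $D_i$ and leave along $D_j$, the {\bf charge} of the corner is
$$\operatorname{sgn}\bigl(c(j)-c(i)\bigr)\in\{-1,0,1\}.$$
The charge $q(R)$ of a region $R$ is the sum over its corners, and $R$ is {\bf charged} if $q(R)\ne0$. Adjacent corners at a crossing have opposite charges. Monogons and bigons are uncharged. A triangle has charge $\pm1$ if it is rainbow and $0$ otherwise.

The {\bf weight} $q(X)$ of a marked diagram is $q(R_1)\cdots q(R_n)$, where $R_a$ is the region containing $z_a$.

\begin{proposition}\label{prop:sum}
The moves $H_1^-$, $H_2^-$ and allowed $H_3$ preserve the charges of the surviving regions, except that the charges of two regions which merge are added. Consequently, if $F$ is an invariant of equivalence of diagrams with $n$ marked points, with values in an abelian group, then
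$$\langle F\rangle(D)=\sum_X q(X)F(X)$$
is an invariant of ornaments. Here the sum is over all assignments of $z_1,\dots,z_n$ to regions of $D$.
\end{proposition}

\begin{proof}
At most two colours occur in the disc supporting the move. So the total charge of the corners along a boundary path in this disc depends only on the first and last colours of the path. This proves the first statement for every sector of the disc other than the two which merge under $H_2^-$. Those two lose a pair of corners of opposite charge.

The small region inside the disc is uncharged, so it contributes nothing to $\langle F\rangle$. Points in any other region can be placed outside the disc, and then the move is an equivalence of marked diagrams. The second statement follows because $q(X)$ is multilinear in the charges.
\end{proof}

\begin{definition}
A marked diagram is {\bf full} if every charged region contains a marked point. A diagram is {\bf minimal} if it is taut when one point is marked in each charged region.
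\end{definition}

Adding marked points preserves tautness. So every full marking of a minimal diagram is taut.

\begin{lemma}\label{lem:descend}
Every diagram can be made minimal by floating moves, moves $H_1^-$, $H_2^-$ and allowed moves $H_3$.
\end{lemma}

\begin{proof}
If $D$ is not minimal, mark its charged regions and follow the sequence given by (T1) up to the first $H_1^-$ or $H_2^-$. While the marking is full, the triangle of the next $H_3$ is unmarked and hence uncharged. So that move is allowed, and the marking stays full by Proposition~\ref{prop:sum}. We reach a diagram with fewer crossings and conclude by induction.
\end{proof}

\begin{lemma}\label{lem:rainbow}
In a full taut marked diagram, three lifts of different colours are never pairwise linked.
\end{lemma}

\begin{proof}
By (T2) they would bound a triangle in the universal cover. It is a union of compact regions of the lifted diagram. Each of these projects homeomorphically to an unmarked region, so the total charge is zero. Now sum the charge crossing by crossing. A crossing inside the triangle contributes four corners, and one on a side contributes two adjacent corners. These cancel. The three vertices contribute $\pm1$ in total, a contradiction.
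\end{proof}

\subsection{Normal Position and Lanes}

Suppose $P$ has at least two punctures. Join them by arcs forming a tree and cut along the arcs. After removing small discs about the punctures, we may identify the result with a strictly convex polygon whose alternate sides are glued affinely in pairs. An essential curve is {\bf normal} if its crossings with the arcs spell its cyclically reduced word.

\begin{lemma}\label{lem:normal}
Let $X$ be taut.
\begin{itemize}
\item[$(1)$] Any such system of arcs can be isotoped so that the essential components of $X$ are normal and the other components miss the arcs.
\item[$(2)$] If two marked points share a region in some marked diagram similar to $X$, then they share a region in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Isotope the arcs so that they meet $X$ in as few points as possible. In the polygon the strands of $X$ are simple and cross pairwise at most once, since otherwise straightening them would remove crossings. Suppose a strand has both ends on one side. Every strand which crosses it has an end between these two. Pushing the arc just across the strand therefore removes at least two intersection points, a contradiction.

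(2) Include in the system an arc which joins the two points and misses the other diagram. It does not occur in the reduced words, so by (1) it can be isotoped off $X$.
\end{proof}

Similarity does not record the order of parallel components. We now define numbers which do. Let $w_l(y)$ be the winding number of $D_l$ about a point $y$, where on the sphere $z_1$ is taken as the point at infinity. A crossing $y\in D_i\cap D_j$ has an intersection sign $\varepsilon(y)$. The two components, based at $y$, give an ordered pair $\kappa(y)\in\pi\times\pi$, defined up to simultaneous conjugation. For a rainbow triple $(i,j,l)$ the {\bf lane number} is
\begin{equation}\label{eq:lane}
N_{ijl}(X)=\sum_{\substack{y,y'\in D_i\cap D_j\\ \kappa(y)=\kappa(y')}}\varepsilon(y)\,\varepsilon(y')\,w_l(y).
\end{equation}
It is an invariant of equivalence of marked diagrams. Indeed $D_l$ never passes over $y$, and the two crossings of a bigon have opposite signs, the same $\kappa$ and the same $w_l$.

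\begin{proposition}\label{prop:lanes}
Two full taut marked diagrams are equivalent if and only if they are similar and have the same lane numbers.
\end{proposition}

\begin{proof}
We must prove sufficiency. We may assume that corresponding components of the two diagrams $X$ and $X'$ are homotopic in $P$. By (T2) and floating moves we may ignore the null-homotopic ones.

Write the class of $D_i$ as $g_i^{a_i}$ with $g_i$ primitive, choosing signs so that no two of the $g_i$ are inverse conjugacy classes. Call $i$ and $j$ {\bf parallel} if $g_i=g_j$. By (T2), parallel components lift to disjoint essential closed curves in the annular cover belonging to $g_i$. So $X$ orders each parallel class from right to left. Denote this system of orders by $\prec$, and that of $X'$ by $\prec'$.

{\it Step 1: straightening.} Fix a system of arcs. A {\bf straight position} is a collection of normal curves in the given classes which are straight in the polygon. It is specified by one coordinate on an arc for each letter of each reduced word. Let $C(\prec)$ be the set of straight positions in which unlinked lifts of different components are disjoint and parallel components have the order $\prec$.

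Two unlinked lifts with different ends are disjoint exactly when they meet each common arc in the order dictated by their ends. For two lifts with the same ends, the order on each arc is dictated by $\prec$. Thus $C(\prec)$ is defined by linear inequalities and is convex. By Lemma~\ref{lem:rainbow} all its elements are ornaments, so they are all equivalent.

By Lemma~\ref{lem:normal} and (T3), $X$ can be carried to a straight position by isotopy and moves $H_3$. These do not change which lifts cross. So they are allowed, by Lemma~\ref{lem:rainbow}, and they end in $C(\prec)$.

{\it Step 2: cables.} Take a taut diagram of the distinct classes $g_i$ and straighten it in the same way, obtaining $\Gamma$. For any system of orders $\prec$, replace each curve of $\Gamma$ by thin parallel lanes, one for each member of its parallel class, in the order $\prec$. Let $D_i$ run $a_i$ times round its lane. This gives an element $X(\prec)$ of $C(\prec)$. By Step 1 we may assume that $X=X(\prec)$ and $X'=X(\prec')$.

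The crossings of $D_i$ with $D_j$ occur in blocks, one for each place where their lanes cross. The number $b_{ij}$ of blocks does not depend on $\prec$. A block has $|a_ia_j|$ crossings, on which $\varepsilon$, $\kappa$ and $w_l$ are constant. Different blocks have different $\kappa$, because $\kappa$ determines the ordered pair of crossing lifts of $\Gamma$ up to deck transformations. Let $[l\prec i]$ be $1$ if $l$ is parallel to $i$ and on its right, and $0$ otherwise. Computing $w_l$ along a path from the corner to the right of both branches of $\Gamma$ gives
\begin{equation}\label{eq:cable}
N_{ijl}(X(\prec))=\text{const}+b_{ij}\,(a_ia_j)^2a_l\,\bigl([l\prec i]+[l\prec j]\bigr),
\end{equation}
where the constant does not depend on $\prec$.

{\it Step 3: changing lanes.} Call a parallel pair $j,l$ {\bf locked} if there is a rainbow triple $(i,j,l)$ with $b_{ij}>0$. We claim that $\prec$ and $\prec'$ agree on locked pairs. If $i$ is not parallel to $j$, this is immediate from (\ref{eq:cable}). If it is, then $b_{ij}=b_{il}=b_{jl}>0$. So (\ref{eq:cable}) determines the position of each of $i,j,l$ among the three, and the claim follows.

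We can pass from $\prec$ to $\prec'$ by exchanging adjacent lanes, using only pairs on which the two orders disagree. Such a pair is not locked. So either its members have the same colour, or no third colour crosses them. In both cases the exchange is a homotopy through ornaments.
\end{proof}

\subsection{The Uniqueness Theorem}

The sum in Proposition~\ref{prop:sum} has terms of both signs. We avoid cancellation by marking each region twice. If $D$ is minimal with charged regions $R_1,\dots,R_m$, its {\bf double marking} has $z_a$ and $z_{m+a}$ in $R_a$.

\begin{lemma}\label{lem:double}
Let $X$ be the double marking of a minimal diagram with $m$ charged regions. Let $Y$ be a marking of a minimal diagram with at most $m$ charged regions. If $Y$ is similar to $X$ and $q(Y)\neq0$, then $Y$ is a double marking. In particular $Y$ is full and taut, and $q(Y)>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}(2) the points $z_1,\dots,z_m$ lie in different regions of $Y$. These regions are charged, so they are all the charged regions. Hence $Y$ is full and taut. Now Lemma~\ref{lem:normal}(2), applied to $Y$, shows that $z_a$ and $z_{m+a}$ share a region. So $q(Y)$ is a product of non-zero squares.
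\end{proof}

\begin{theorem}\label{thm:minimal}
A minimal diagram with no charged region has no crossings. Two minimal diagrams, not both of this kind, are equivalent if and only if one point can be marked in each of their charged regions so that they become similar and have the same lane numbers.
\end{theorem}

\begin{proof}
The first statement holds because $\Sigma$ is simply connected. The condition in the second is sufficient by Proposition~\ref{prop:lanes}.

Conversely let $D$ and $D'$ be equivalent, and suppose $D$ has at least as many charged regions as $D'$. Let $X$ be the double marking of $D$, and let $F$ be the integer valued indicator function of its equivalence class. By Lemma~\ref{lem:double}, $\langle F\rangle(D)>0$. So $\langle F\rangle(D')>0$, and some marking $Y$ of $D'$ with $q(Y)\ne0$ is equivalent to $X$. By the same lemma $Y$ is a double marking. Forgetting $z_{m+1},\dots,z_{2m}$ leaves equivalent marked diagrams of the required form.
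\end{proof}

\begin{corollary}\label{cor:alg}
A diagram is minimal if and only if it has the fewest crossings in its equivalence class. This number is attained from any diagram by the moves of Lemma~\ref{lem:descend}. Equivalence of ornaments is decidable.
\end{corollary}

\begin{proof}
Similar taut diagrams have equally many crossings. With Lemma~\ref{lem:descend} this proves the first two statements, and shows that a finite search finds a minimal diagram. Lane numbers are computable. Similarity asks for an automorphism of $\pi$ which matches the conjugacy classes of the components and fixes those of the oriented punctures. This is decided by Whitehead's algorithm, \cite{LS}.
\end{proof}

\begin{corollary}\label{cor:doodle}
Let all colours be different. If two diagrams with embedded components are equivalent as ornaments, then they are equivalent as doodles, that is, by a homotopy without any triple points.
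\end{corollary}

\begin{proof}
Such a diagram has no monogons and only rainbow triangles. So Lemma~\ref{lem:descend} makes it minimal by doodle moves. Now follow the proof of Proposition~\ref{prop:lanes}. No $H_3$ occurs. Disjointness of the lifts of one component is also given by linear inequalities, so the straight line homotopies in $C(\prec)$ keep each essential component embedded. So do the exchanges of lanes. An ornament with embedded components has no triple points.
\end{proof}

\section{Examples of Minimal Ornament Diagrams}\label{sect:examples}

In this section $c(i)=i$.

\begin{example}
The Borromean doodle has eight regions, all rainbow triangles of charge $\pm1$. It admits none of the moves of Lemma~\ref{lem:descend}, so it is minimal. The same holds for the generalized Borromean doodles $B_{3n}$ of \cite{BFKK}. They are therefore pairwise inequivalent ornaments, with crossing numbers $6n$.
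\end{example}

\begin{example}
Add to the Borromean doodle a fourth component parallel to $D_3$, on either side. The squares between $D_3$ and $D_4$ are uncharged. So the two diagrams are minimal and become similar when the eight triangles are marked. The pair $3,4$ is locked, so by (\ref{eq:cable}) the ornaments are different. Thus lane numbers cannot be omitted from Theorem~\ref{thm:minimal}.
\end{example}

\section{Finite Order Invariants}\label{sect:finite}

Choose $t$ disjoint arcs in the circles, a map of their complement to $\Sigma$, and two extensions of this map over each arc. This gives a {\bf family} of $2^t$ maps $f_s$, indexed by $s=(s_1,\dots,s_t)\in\{0,1\}^t$.

\begin{definition}
An invariant $v$ has {\bf degree} at most $d$ if
$$\sum_s(-1)^{s_1+\dots+s_t}\,v(f_s)=0$$
for every family of ornaments with $t>d$.
\end{definition}

This holds if, on every family, $v(f_s)$ is a polynomial of degree at most $d$ in $s_1,\dots,s_t$.

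Vassiliev's definition, \cite{V1}, is as follows. A singular ornament is built in steps. A step either brings three branches of different components to one point, which has complexity $2$, or adds a branch to a multiple point already formed, which has complexity $1$. Undo the steps in reverse order, each by pushing a branch off the multiple point to one side or the other, with each push much smaller than the previous one. An invariant has {\bf order} at most $n$ if its alternating sum over the resulting ornaments vanishes whenever the total complexity exceeds $n$.

Different steps push different branches, so these ornaments form a family with one arc for each step. Hence an invariant of degree at most $d$ has order at most $2d$. From now on we fix a prime $p$.

\begin{lemma}\label{lem:poly}
For a finite $p$-group $Q$ and $r\ge1$ there is a number $e$ with the following property. Take any family in $P$, a homomorphism $\pi\to Q$ and a function $\theta:Q\to\Z/p^r$. Let $g_s\in Q$ be represented by one component of $f_s$, read from a fixed point on it. Then $\theta(g_s)$ is a polynomial in $s$ of degree at most $e$.
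\end{lemma}

\begin{proof}
The augmentation ideal $I$ of $(\Z/p^r)[Q]$ is nilpotent, say $I^{e+1}=0$. In this ring $g_s$ is a product of constants and factors $u_a+s_a(u_a'-u_a)$ with $u_a,u'_a\in Q$. The coefficient of a monomial of degree $j$ lies in $I^j$. Now extend $\theta$ linearly.
\end{proof}

When applying the lemma we first put all the pieces of the family in general position. Each crossing of their union involves at most two of the arcs. So its presence in $f_s$ is indicated by a product of at most two factors $s_a$ or $1-s_a$. Once those variables are fixed, the crossing may serve as the fixed point in the lemma.

\section{Finite $p$-Groups Separate Curves}\label{sect:pgroups}

A {\bf $p$-quotient} of $\pi$ is a finite $p$-group $Q$ which is the quotient of $\pi$ by a characteristic subgroup. Two systems of closed curves in $P$ are {\bf $Q$-similar} if, after a homeomorphism, corresponding components represent conjugate elements of $Q$.

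\begin{theorem}\label{thm:orbit}
If two systems of closed curves in $P$ are $Q$-similar for every $p$-quotient $Q$, then they are similar.
\end{theorem}

The proof needs three lemmas. Let $\hp$ be the pro-$p$ completion of $\pi$, and write $\overline{\langle x\rangle}=\{x^a:a\in\Z_p\}$. Free groups are conjugacy $p$-separable, \cite{LS, P}. That is, $\pi$ embeds in $\hp$, and elements of $\pi$ which are conjugate in $\hp$ are conjugate in $\pi$.

It follows that if $x\in\pi$ is primitive, then each $y=x^n\neq1$ has centralizer $\overline{\langle x\rangle}$ in $\hp$. We recall the argument, cf.\ \cite{T}. Let $u$ centralize $y$, let $N$ be the kernel of a $p$-quotient, and write $u=vg$ with $v\in\overline N$ and $g\in\pi$. Then $gyg^{-1}=v^{-1}yv$ is conjugate to $y$ in the pro-$p$ completion of the free group $\langle y\rangle N$, and hence in that group. So $g\in N\langle x\rangle$. Since $N$ is arbitrary, $u\in\overline{\langle x\rangle}$. Note also that $\overline{\langle x\rangle}\cap\pi=\langle x\rangle$.

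\begin{lemma}\label{lem:integer}
Let $x,y,z\in\pi$ be primitive, and suppose $x$ commutes with neither $y$ nor $z$. If $x^a=y^bdz^c$ with $d\in\pi$ and $a,b,c\in\Z_p$, then $a\in\Z$.
\end{lemma}

\begin{proof}
Fix a basis $B$ of $\pi$. After conjugating, we may assume that $x$ is cyclically reduced. The Cayley tree has edge set $E=\pi\times B$, contained in the compact set $\widehat E=\hp\times B$. The augmentation ideal of $\mathbb F_p[[\hp]]$ is a free module on the elements $\beta-1$ with $\beta\in B$, \cite[I.1.5]{S}. So for each $u\in\hp$ there is a unique $\mathbb F_p$-valued measure $[u]$ on $\widehat E$ with boundary $u-1$. It depends continuously on $u$ and satisfies $[uv]=[u]+u[v]$. For $u\in\pi$ it is the edge path from $1$ to $u$.

Suppose $a\notin\Z$. The edges of $[x]$ have disjoint orbits under $\overline{\langle x\rangle}$. Fix one of these edges, $e$, and an integer $t\geq0$. Approximate $a$ by positive integers. For $p^\nu>t$ we find that $[x^a]$ gives the set $\{x^\tau e:\tau\equiv t \bmod p^\nu\}$ the mass $\pm(a_\nu+\delta)$. Here $a_\nu$ is the $\nu$th $p$-adic digit of $a$, and $\delta$ is $1$ if $t$ is less than the residue of $a$ modulo $p^\nu$, and $0$ otherwise. Since $a$ is not a non-negative integer, $\delta=1$ for all large $\nu$. Since $a$ is not a negative integer, infinitely many digits differ from $p-1$. So $x^te$ lies in the support of $[x^a]$ for every $t\ge0$.

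On the other hand
$$[x^a]=[y^b]+y^b[d]+y^bd\,[z^c].$$
The middle term has finite support. The others are supported in $\overline{\langle y\rangle}\operatorname{supp}[y]$ and $x^a\overline{\langle z\rangle}\operatorname{supp}[z]$. The first of these sets meets $E$ in $\langle y\rangle\operatorname{supp}[y]$. The second either misses $E$ or meets it in $g\langle z\rangle\operatorname{supp}[z]$ for some $g\in\pi\cap x^a\overline{\langle z\rangle}$. Hence infinitely many edges $x^te$ lie within a bounded distance of the axis of $y$, or of the axis of $gzg^{-1}=x^azx^{-a}$. So $x$ shares an end with one of these two elements and commutes with it. Then $x$ commutes with $y$ or with $z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pairs}
If $x,y\in\pi$ do not commute and $u\in\hp$ conjugates both into $\pi$, then $u\in\pi$.
\end{lemma}

\begin{proof}
Let $x_0,y_0$ be the primitive roots of $x,y$. By conjugacy $p$-separability we may multiply $u$ on the left by an element of $\pi$ so that it centralizes $x$. Then $u=x_0^a$. Likewise $u=dy_0^c$ with $d\in\pi$. Apply Lemma~\ref{lem:integer} with $b=0$.
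\end{proof}

Let $M$ be the closure in $\operatorname{Aut}(\hp)$ of the group of automorphisms of $\pi$ induced, up to inner automorphisms, by homeomorphisms of $P$. It is a compact group which contains the inner automorphisms of $\hp$ and acts trivially on $H_1(P;\Z_p)$.

\begin{lemma}\label{lem:linked}
Let $\phi\in M$ and let $x,y\in\pi$ be linked. If each of $\phi(x)$ and $\phi(y)$ is conjugate to an element of $\pi$, then $(\phi(x),\phi(y))$ is simultaneously conjugate to a linked pair in $\pi$.
\end{lemma}

\begin{proof}
For two closed curves representing $x$ and $y$, put
$$G(x,y)=\sum_{\xi}\varepsilon(\xi)\,\kappa(\xi),$$
the sum being over the crossings $\xi$ between them. This is a homotopy invariant, with values in the free abelian group on conjugacy classes of pairs, and it commutes with homeomorphisms. Compute it in taut position. By (T2), and since the sign of a crossing is determined by the ends of the two lifts, its non-zero terms are exactly the linked pairs consisting of a conjugate of $x$ and a conjugate of $y$.

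Fix a $p$-quotient $Q$ and $r\ge1$. Let $G_{Q,r}$ be obtained from $G$ by mapping pairs to $Q\times Q$ and reducing coefficients modulo $p^r$. Every function on $Q\times Q$ is a sum of products of functions on $Q$. So by Lemma~\ref{lem:poly}, the coefficients of $G_{Q,r}$ are polynomials of degree at most some $d$ on every family. Applying this to the families $g_0g_1^{s_1}\cdots g_{d+1}^{s_{d+1}}$ shows that, in each variable, $G_{Q,r}$ kills $J^{d+1}$, where $J$ is the augmentation ideal of $(\Z/p^r)[\pi]$. The image of $\pi$ modulo $J^{d+1}$ is a finite $p$-group. Hence $G_{Q,r}(x,y)$ depends only on the conjugacy classes of $x$ and $y$ in some $p$-quotient $Q'$, which we may assume maps onto $Q$.

Let $\phi(x)$ and $\phi(y)$ be conjugate to $x',y'\in\pi$. On $Q'$ the map $\phi$ is induced by a homeomorphism, so $\phi\, G_{Q,r}(x,y)=G_{Q,r}(x',y')$. This holds for all $Q$ and $r$. Both sums are finite, so $\phi\,G(x,y)=G(x',y')$ as integer combinations of conjugacy classes of pairs in $\hp$. By Lemma~\ref{lem:pairs}, distinct terms of $G(x,y)$ remain distinct in $\hp$. So $(\phi(x),\phi(y))$ is conjugate to a term of $G(x',y')$.
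\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Let the systems $\gamma,\gamma'$ be taut, with components represented by $\gamma_i,\gamma_i'\in\pi$. By compactness there is $\phi\in M$ with $\phi(\gamma_i)$ conjugate to $\gamma_i'$ for all $i$. Null-homotopic components correspond to each other and may be ignored. Let $\mathcal L$ be the graph whose vertices are the conjugates in $\pi$ of the $\gamma_i$, with an edge for each linked pair. Define $\mathcal L'$ in the same way. Let $\mathcal K$ be a component of $\mathcal L$ which contains an edge.

{\it Step 1: after composing $\phi$ with an inner automorphism, $\phi(\mathcal K)\subset\pi$.} By Lemma~\ref{lem:linked} we can arrange this for the two ends of one edge. By connectedness it is enough to prove the following: if $x,y\in\mathcal K$ are linked, $\phi(x),\phi(y)\in\pi$, and $z\in\mathcal K$ is linked with $x$, then $\phi(z)\in\pi$.

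Put $w=x^nyx^n$. As $n\to\infty$ the ends of $w$ tend to those of $x$, so for large $n$ it is linked with $z$. Also $w$ does not commute with $x$, and $\phi(w)\in\pi$. Apply Lemma~\ref{lem:linked} to $(x,z)$ and to $(w,z)$, and use conjugacy $p$-separability to match the first entries. We get
$$\phi(z)=u_1z_1u_1^{-1}=u_2z_2u_2^{-1},$$
where $z_1,z_2\in\pi$, the element $z_1$ is linked with $\phi(x)$, and $u_1,u_2$ centralize $\phi(x),\phi(w)$ respectively. Again by separability, $z_2=dz_1d^{-1}$ with $d\in\pi$. So $u_1=u_2du_3$, where $u_3$ centralizes $z_1$. Each $u_j$ is a $p$-adic power of a primitive element, and $\phi(x)$ commutes with neither $\phi(w)$ nor $z_1$. Lemma~\ref{lem:integer} gives $u_1\in\pi$. Hence $\phi(z)\in\pi$.

{\it Step 2: subsurfaces.} By Lemmas~\ref{lem:pairs} and \ref{lem:linked}, a linked pair which $\phi$ maps into $\pi$ is mapped to a linked pair. The same holds for $\phi^{-1}$. Applying Step 1 to $\phi^{-1}$ as well, we see that $\phi$ maps $\mathcal K$ onto a component $\mathcal K'$ of $\mathcal L'$. Let $H,H'\subset\pi$ be their stabilizers. For $h\in H$ the element $\phi(h)$ conjugates $\mathcal K'$ to itself, so it lies in $H'$ by Lemma~\ref{lem:pairs}. By symmetry $\phi(H)=H'$.

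Now $H=\pi_1(S)$, where $S$ is obtained from a regular neighbourhood of a connected piece of $\gamma$ by adding the complementary discs in $P$. Similarly $H'=\pi_1(S')$. A non-trivial element of $H$ is conjugate into $\partial S$ exactly when it is linked with no element of $H$. So $\phi:H\to H'$ matches the boundary classes. By Nielsen's theorem, \cite{ZVC}, it is induced by a homeomorphism $h_S:S\to S'$.

{\it Step 3: assembly.} An isolated vertex of $\mathcal L$ is a power of a simple curve which can be isotoped off all the subsurfaces $S$. Let $\mathcal C$ be the set of isotopy classes of these simple curves and of the boundary curves of all the $S$. Its members can be drawn disjointly. By Step 2 and symmetry, $\phi$ maps $\mathcal C$ bijectively to the corresponding set $\mathcal C'$, and it preserves the homology classes of oriented curves.

The homology class of an essential oriented simple curve in $P$ determines the set of punctures on its left. These sets determine a collection of disjoint, pairwise non-isotopic simple curves up to homeomorphism. So after applying a homeomorphism to $\gamma'$ we may assume that $\phi$ fixes each oriented class in $\mathcal C$. Each $S$ has at least three boundary curves and is determined by them, so we may take $S'=S$. Then $h_S$ preserves each boundary curve with its orientation, and can be taken to be the identity on $\partial S$. Extending all the $h_S$ by the identity gives a homeomorphism of $P$ which carries each $\gamma_i$ to a curve homotopic to $\gamma_i'$.
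\end{proof}

\section{Finite Order Invariants Classify Ornaments}\label{sect:main}

\begin{theorem}\label{thm:main}
Let $p$ be any prime. Two inequivalent ornaments in the plane, or in the $2$-sphere, are distinguished by an invariant of finite degree, and hence of finite order, with values in $\Z/p$.
\end{theorem}

\begin{proof}
Take minimal diagrams $D$ and $D'$, where $D$ has $m$ charged regions and $D'$ has at most $m$. They are inequivalent, so $m\ge1$. Let $X$ be the double marking of $D$. Let $\mathcal Y$ be the finite set of markings of $D$ and of $D'$ by $2m$ points which have non-zero weight.

For a $p$-quotient $Q$, let $\chi(Y)$ be $1$ if $Y$ is $Q$-similar to $X$ and $0$ otherwise. Define $N^Q_{ijl}$ by (\ref{eq:lane}), but with $\kappa(y)$ and $\kappa(y')$ compared in $Q$. The kernel of $\pi\to Q$ is characteristic, so $\chi$ and $N^Q_{ijl}$ are invariants of marked diagrams. Write $N$ and $N^Q$ for the vectors of these numbers over all rainbow triples.

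By Theorem~\ref{thm:orbit} we can choose $Q$ so that every $Y\in\mathcal Y$ with $\chi(Y)=1$ is similar to $X$. By Lemma~\ref{lem:double}, such a $Y$ is full and taut and has $q(Y)>0$. Its pairs $\kappa(y)$ are linked. So by Lemma~\ref{lem:pairs} and compactness, we can enlarge $Q$ until $N^Q(Y)=N(Y)$ for each such $Y$.

Choose an integer polynomial $\Pi$ which is non-zero at $N(X)$ and vanishes at every other vector $N(Y)$ with $Y\in\mathcal Y$. Put
$$v=\bigl\langle\,\chi\cdot\Pi(N^Q)\,\bigr\rangle .$$
By Proposition~\ref{prop:sum} this is an integer valued invariant of ornaments. A marking $Y\in\mathcal Y$ contributes to it exactly when it is similar to $X$ and has the same lane numbers. By Proposition~\ref{prop:lanes} it is then equivalent to $X$. No marking of $D'$ has this property, so $v(D')=0$. On the other hand $v(D)$ is $\Pi(N(X))$ times a non-empty sum of positive weights. Choose $r$ with $v(D)\not\equiv0\bmod p^r$.

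We claim that $v$ modulo $p^r$ has finite degree. Take a family in general position. Expand each charge as a sum over corners, and put the corresponding marked point in that corner, so close to the crossing that it serves for every $f_s$ containing the crossing. Expand each factor $N^Q_{ijl}$ as a sum over pairs of crossings. Then $v(f_s)$ is a linear combination of products of a bounded number of factors of the following kinds.
\begin{enumerate}
\item The indicator that a given crossing is present. This has degree at most $2$ in $s$.
\item The winding number of a component about a given point. This has degree at most $1$.
\item A function of the images in $Q$ of a bounded number of based components, the marked points being fixed. By Lemma~\ref{lem:poly} this has bounded degree modulo $p^r$.
\end{enumerate}
The bounds depend only on $k$, $m$, $Q$, $\Pi$ and $r$. So there is a number $d$ such that, on every family, $v(f_s)$ is congruent modulo $p^r$ to an integer polynomial $V(s)$ of degree at most $d$. This proves the claim.

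Finally choose $\nu<r$ such that the $\nu$th $p$-adic digit of $v(D)$ is non-zero. By Lucas' theorem, the $\nu$th digit of $v(f_s)$ is congruent modulo $p$ to $\binom{V(s)}{p^\nu}$. This is an integer valued polynomial in $s$ of degree at most $dp^\nu$. So the $\nu$th digit of $v$ is an invariant of finite degree with values in $\Z/p$, and it distinguishes $D$ from $D'$.
\end{proof}

\end{document}
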